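\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,esint,enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\numberwithin{equation}{section}

\title[A short proof of the strong maximum principle]
{A short proof of the strong maximum principle\\
for Schr\"odinger operators with Borel potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

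\begin{document}

\begin{abstract}
Orsina and Ponce proved that, for an arbitrary Borel potential
\(V : \Omega \to [0,+\infty]\), the complement of the universal zero-set
\(Z\) of \(-\Delta + V\) splits into countably many Sobolev-connected
components, on each of which the strong maximum principle is valid.
We deduce this theorem from Kato's inequality, the stability of subharmonic
functions under decreasing limits, and the absolute continuity of Sobolev
functions on lines. We also give a short proof, free of capacities, of their
theorem that a nonnegative finite measure \(\mu\) is the datum of a
distributional solution exactly when \(\mu(Z) = 0\).
\end{abstract}

\subjclass[2020]{Primary: 35J10, 35B50; Secondary: 31B05, 46E35}
\keywords{Schr\"odinger operator, strong maximum principle,
Kato's inequality, subharmonic function, measure datum}

\maketitle

\section{Introduction and main results}

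Throughout the paper, \(\Omega\) is a smooth bounded domain of \(\R^N\), with
\(N \ge 1\), and the potential \(V : \Omega \to [0,+\infty]\) is only assumed
to be Borel measurable. By a \emph{bounded solution} with datum
\(f \in L^\infty(\Omega)\) we mean a function
\(w \in W_0^{1,2}(\Omega) \cap L^\infty(\Omega)\) with \(Vw \in L^1(\Omega)\)
and
\begin{equation}\label{eqBounded}
-\Delta w + Vw = f \quad \text{in \(\Omega\).}
\end{equation}
We set \(0 \cdot \infty = 0\), and all differential equations and inequalities
are understood in the sense of distributions in \(\Omega\).
Let \(\cS\) be the cone of bounded solutions with nonnegative data.
Each \(w \in \cS\) is nonnegative and has a precise representative
\(\widehat w\) defined at every point; see Section~\ref{sectionTorsion}.
For bounded \(V\), the strong maximum principle says that \(\widehat w\) has
no zeros unless it vanishes identically. A singular potential can create
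zeros, and can even disconnect the domain:

\begin{example}
Let \(V(x) = \abs{x_1}^{-\alpha}\) in the unit ball. If \(1 \le \alpha < 2\),
then \(\cS = \{0\}\). If \(\alpha \ge 2\), then the common zeros of the
elements of \(\cS\) are the points where \(x_1 = 0\), and the two half-balls
do not interact; see \cite[Example~4.1]{OP}.
\end{example}

To describe what happens in general, Orsina and Ponce~\cite{OP} introduced the
following notions.

\begin{definition}
The \emph{universal zero-set} of \(-\Delta + V\) is
\[
Z = \bigl\{x \in \Omega : \widehat w(x) = 0 \text{ for every } w \in \cS\bigr\}.
\]
\end{definition}

\begin{definition}
The \emph{Sobolev-open} subsets of \(\Omega\) are the sets
\(\{\widehat\xi > 0\}\), where \(\xi \in W_0^{1,2}(\Omega)\) is nonnegative and
has all points of \(\Omega\) as Lebesgue points. A subset of \(\Omega\) is
\emph{Sobolev-connected} if, whenever two disjoint Sobolev-open sets cover it,
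one of them contains it.
\end{definition}

Our purpose is to give an elementary proof of their main result
\cite[Theorem~1.1]{OP}:

\begin{theorem}\label{theoremMain}
The set \(\Omega \setminus Z\) is Sobolev-open and has exactly one finite or
countable partition \((D_j)_{j \in J}\) into non-empty sets that are
Sobolev-open and Sobolev-connected. For every \(w \in \cS\) and every
\(j \in J\),
\[
\text{either} \quad \widehat w > 0 \ \text{ in \(D_j\)}
\quad \text{or} \quad \widehat w \equiv 0 \ \text{ in \(D_j\).}
\]
\end{theorem}

The proof in \cite{OP} builds the sets \(D_j\) from Green's functions, taken in
the duality sense of Malusa and Orsina~\cite{MO}. It goes through a Perron
scheme, Kato's inequality for measures, the inverse maximum principle, a
nonlinear comparison principle, the pointwise symmetry of Green's functions,
and balayage on Sobolev-open sets. We know of no other proof for arbitrary
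\(V\). Ancona's theorem~\cite{Ancona} and the probabilistic approach of
Klimsiak~\cite{Klimsiak} describe the zero-set for locally integrable and
locally quasi-integrable potentials, respectively. In those cases \(Z\) has
zero capacity and the domain does not split.

Our argument rests on one observation, which we use twice. The class \(\cK\)
of nonnegative functions \(v \in W_0^{1,2}(\Omega)\) with \(-\Delta v \le 1\)
is closed under decreasing limits, and the precise representatives converge at
\emph{every} point. First, if \(v, w \in \cS\) and the datum of \(v\) is at
most \(1\), then
\[
(\widehat v - k \widehat w)^+ \searrow \widehat v \, \chi_{\{\widehat w = 0\}}
\quad \text{as \(k \to \infty\)}
\]
is such a limit. It follows that the zeros of \(\widehat w\) outside \(Z\) form
a Sobolev-\emph{open} set, as in the textbook proof of the strong maximum
principle. Second, the same observation shows that the subsets of
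\(\Omega \setminus Z\) which are Sobolev-open together with their relative
complements form a \(\sigma\)-algebra. The sets \(D_j\) are its atoms.
This proof occupies Sections~\ref{sectionTorsion} to~\ref{sectionComponents}.
It uses none of the tools listed above, and solves no auxiliary equation.

The same ideas shorten the proofs of the two companion results
\cite[Theorems~1.3 and~1.4]{OP}, which characterize \(Z\). Let \(\cM(\Omega)\)
be the space of finite signed Borel measures in \(\Omega\). We call
\(\mu \in \cM(\Omega)\) \emph{good} if there is a \emph{distributional
solution} with datum \(\mu\), that is, a function \(s \in W_0^{1,1}(\Omega)\)
with \(Vs \in L^1(\Omega)\) and \(-\Delta s + Vs = \mu\).

\begin{theorem}\label{theoremGreen}
The Dirac mass \(\delta_x\) at \(x \in \Omega\) is good if and only if
\(x \notin Z\). In this case, the distributional solution \(G_x\) with datum
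\(\delta_x\) satisfies
\[
\widehat w(x) = \int_\Omega G_x f
\]
whenever \(w\) is a bounded solution with datum \(f \in L^\infty(\Omega)\), of
arbitrary sign.
\end{theorem}

\begin{theorem}\label{theoremMeasures}
A nonnegative measure \(\mu \in \cM(\Omega)\) is good if and only if
\(\mu(Z) = 0\).
\end{theorem}

These are proved in Sections~\ref{sectionTruncation} to~\ref{sectionProofs},
which are not needed for Theorem~\ref{theoremMain}. No result of \cite{OP} is
assumed. The classical facts we use are stated where they first appear, and
borrowed ideas are credited in the relevant sections.

\section{Subsolutions of the torsion equation}
\label{sectionTorsion}

We call a locally integrable function \(v : \Omega \to \R\) \emph{precise} if
\[
\lim_{r \to 0} \fint_{B_r(x)} \abs{v - v(x)} = 0
\quad \text{for every \(x \in \Omega\).}
\]
Precise functions are Borel, and they are stable under linear combinations,
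positive parts, minima and uniform limits. Two of them that agree almost
everywhere agree everywhere. The Sobolev-open sets are the sets
\(\{\xi > 0\}\) with \(\xi \in W_0^{1,2}(\Omega)\) nonnegative and precise.
Hence:
\begin{enumerate}
\item[(O1)] A Sobolev-open set of Lebesgue measure zero is empty.
\item[(O2)] Finite intersections and countable unions of Sobolev-open sets are
Sobolev-open.
\end{enumerate}
For (O2), use \(\min\{\xi_1, \xi_2\}\) and \(\sum_n c_n \min\{\xi_n, 1\}\),
with \(c_n > 0\) so small that the series converges uniformly and in
\(W_0^{1,2}(\Omega)\).

We work with the class
\[
\cK = \bigl\{ v \in W_0^{1,2}(\Omega) :
v \text{ is precise},\ v \ge 0 \text{ and } {-\Delta v} \le 1 \bigr\},
\]
which is familiar from the theory of relaxed Dirichlet problems \cite{DG,DT}.
If \(v \in \cK\), then \(\{v > 0\}\) is Sobolev-open and, by density,
\begin{equation}\label{eqWeak}
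\int_\Omega \nabla v \cdot \nabla \psi \le \int_\Omega \psi
\quad \text{for every nonnegative \(\psi \in W_0^{1,2}(\Omega)\).}
\end{equation}

\begin{proposition}\label{propositionLimit}
The pointwise limit of a non-increasing sequence in \(\cK\) belongs to \(\cK\).
\end{proposition}

Recall that \(h : \Omega \to [0,+\infty)\) is \emph{subharmonic} if it is upper
semicontinuous and \(h(x) \le \fint_{B_r(x)} h\) whenever
\(B_r(x) \Subset \Omega\). Such a function is precise, because these two
properties give
\[
\fint_{B_r(x)} \abs{h - h(x)} \le 2 \fint_{B_r(x)} (h - h(x))^+ \to 0
\quad \text{as \(r \to 0\).}
\]
A nonnegative locally integrable function with nonnegative distributional
Laplacian agrees almost everywhere with a subharmonic function
\cite[Theorem~4.1.8]{Hormander}. We apply this to \(v + Mp\), where
\(p(x) = \abs{x}^2/(2N)\) and \(M \ge 0\) is a constant. For nonnegative
\(v \in L^1(\Omega)\) we get:
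\begin{equation}\label{eqSubharmonic}
\text{if \(-\Delta v \le M\), then \(\widehat v\) exists everywhere and
\(\widehat v + Mp\) is subharmonic.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{propositionLimit}]
Let \(v_k \in \cK\) decrease to \(v\). By \eqref{eqWeak},
\(\int_\Omega \abs{\nabla v_k}^2 \le \int_\Omega v_k \le \int_\Omega v_0\).
Thus \(v \in W_0^{1,2}(\Omega)\), and \(-\Delta v \le 1\) by convergence in
\(L^1(\Omega)\). The functions \(v_k + p\) are subharmonic by
\eqref{eqSubharmonic}. Upper semicontinuity and the mean value inequality pass
to decreasing limits, so \(v + p\) is subharmonic. Hence \(v\) is precise.
\end{proof}

The potential is handled through Kato's inequality~\cite{Kato}, in the
following form: for \(z, h \in L^1(\Omega)\),
\begin{equation}\label{eqKato}
\Delta z \ge h \quad \text{implies} \quad \Delta z^+ \ge \chi_{\{z > 0\}} h.
\end{equation}
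To see this, take \(\Phi\) smooth and convex, with \(\Phi = 0\) on
\((-\infty, 0]\) and \(0 \le \Phi' \le 1\). The mollifications of \(z\) and
\(h\) locally satisfy
\(\Delta \Phi(z_\epsilon) \ge \Phi'(z_\epsilon) h_\epsilon\). Let
\(\epsilon \to 0\), and then let \(\Phi'\) tend pointwise to
\(\chi_{(0,+\infty)}\).

For \(w \in \cS\), inequality \eqref{eqKato} with \(z = -w\) gives
\(\Delta w^- \ge Vw^- \ge 0\). Testing with \(w^- \in W_0^{1,2}(\Omega)\), we
find \(w^- = 0\). Thus \(w \ge 0\) and
\(-\Delta w \le \norm{f}_{L^\infty}\). By \eqref{eqSubharmonic} we may, and
from now on do, \emph{identify each \(w \in \cS\) with its precise
representative}. In particular, \(w \in \cK\) when its datum is at most \(1\).

\section{Sobolev-openness of zero-sets}
\label{sectionZeros}

The next statement is all we need to know about equation \eqref{eqBounded}.

\begin{proposition}\label{propositionZeros}
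There exists \(u \in \cS\), with datum \(0 \le g \le 1\), such that
\[
\Omega \setminus Z = \{u > 0\}.
\]
Moreover, \(\{w = 0\} \setminus Z\) is Sobolev-open for every \(w \in \cS\).
\end{proposition}

Both assertions come from the following

\begin{lemma}\label{lemmaZeros}
For every \(v, w \in \cS\), the set \(\{v > 0\} \cap \{w = 0\}\) is
Sobolev-open.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmaZeros}]
After multiplying \(v\) by a positive constant, we may assume that its datum
is at most \(1\). Since the datum of \(w\) is nonnegative, for every
\(k \in \N\) we have \(\Delta(v - kw) \ge V(v - kw) - 1\). By \eqref{eqKato},
\[
\Delta (v - kw)^+ \ge V (v - kw)^+ - 1 \ge -1.
\]
Thus \((v - kw)^+ \in \cK\). These functions decrease at every point to
\(v \chi_{\{w = 0\}}\), which belongs to \(\cK\) by
Proposition~\ref{propositionLimit}. Its positivity set is
\(\{v > 0\} \cap \{w = 0\}\).
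\end{proof}

\begin{proof}[Proof of Proposition~\ref{propositionZeros}]
We use an exhaustion in measure, as in \cite[Lemma~5.2]{OP}. Choose
\(w_n \in \cS\), with data \(f_n\), such that \(\abs{\{w_n > 0\}}\) tends to
\(\sup_{w \in \cS} \abs{\{w > 0\}}\). Take \(c_n > 0\) with
\[
\sum_n c_n \bigl( \norm{w_n}_{W^{1,2}} + \norm{w_n}_{L^\infty}
+ \norm{Vw_n}_{L^1} + \norm{f_n}_{L^\infty} \bigr) \le 1.
\]
Then \(u = \sum_n c_n w_n\) is precise and belongs to \(\cS\), with datum
\(g = \sum_n c_n f_n \le 1\). Since \(\{u > 0\} = \bigcup_n \{w_n > 0\}\), the
supremum is attained by \(u\).

Let \(w \in \cS\). As \(u + w \in \cS\), the set \(\{w > 0\} \cap \{u = 0\}\)
has measure zero by maximality. By Lemma~\ref{lemmaZeros} and (O1), it is
empty. Every element of \(\cS\) thus vanishes on \(\{u = 0\}\), whence
\(Z = \{u = 0\}\). Finally,
\(\{w = 0\} \setminus Z = \{u > 0\} \cap \{w = 0\}\) is Sobolev-open by
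Lemma~\ref{lemmaZeros}.
\end{proof}

\section{Sobolev-connected components and proof of
Theorem~\ref{theoremMain}}
\label{sectionComponents}

The existence of components is a property of the class \(\cK\), in which the
potential plays no role:

\begin{proposition}\label{propositionComponents}
For every \(u \in \cK\), the set \(U = \{u > 0\}\) has exactly one finite or
countable partition into non-empty sets that are Sobolev-open and
Sobolev-connected.
\end{proposition}

Let \(\cA\) be the family of sets \(A \subset U\) such that both \(A\) and
\(U \setminus A\) are Sobolev-open. By (O2), \(\cA\) is an algebra of subsets
of \(U\). We first show that \(u\) can be cut along its elements:

\begin{lemma}\label{lemmaCut}
If \(A \in \cA\), then \(u\chi_A \in \cK\).
\end{lemma}

We use the characterization of Sobolev functions on lines
\cite[Section~4.9.2]{EG}. A precise function in \(W^{1,2}(\Omega)\) is
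absolutely continuous on the compact segments of \(\Omega \cap L\), for almost
every line \(L\) parallel to a coordinate axis, and its classical and weak
partial derivatives agree almost everywhere. Conversely, a function in
\(L^2(\Omega)\) with this absolute continuity property belongs to
\(W^{1,2}(\Omega)\) if its classical partial derivatives are in
\(L^2(\Omega)\). The way we use it parallels an argument with curves by
A.~Bj\"orn and J.~Bj\"orn \cite[Theorem~3.1]{BB} for quasi-open sets.
A related cutting property is obtained in \cite{BOP}, starting from the
decomposition of \cite{OP}.

\begin{proof}[Proof of Lemma~\ref{lemmaCut}]
Let \(v = u\chi_A\) and \(B = U \setminus A\). Write \(A = \{\xi_A > 0\}\) and
\(B = \{\xi_B > 0\}\), with \(\xi_A, \xi_B \in W_0^{1,2}(\Omega)\) nonnegative
and precise.

\emph{The function \(v\) is precise.} Each \(x \in A\) is a density point of
\(A\), since
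\[
\xi_A(x) \, \abs{B_r(x) \setminus A} \le \int_{B_r(x)} \abs{\xi_A - \xi_A(x)}
= o(r^N),
\]
and likewise for \(B\). Now, for every \(x \in \Omega\),
\[
\abs{v - v(x)} \le \abs{u - u(x)} + u(x) \, \abs{\chi_A - \chi_A(x)}.
\]
Either \(u(x) = 0\) or \(x \in A \cup B\). In both cases the average of the
right-hand side over \(B_r(x)\) tends to zero.

\emph{The function \(v\) belongs to \(W_0^{1,2}(\Omega)\).} Consider a line
parallel to the \(i\)th axis along which \(u\), \(\xi_A\) and \(\xi_B\) are
locally absolutely continuous in \(\Omega\). For every segment
\([a,b] \subset \Omega\) of this line, we claim that
\[
\abs{v(b) - v(a)} \le \int_{[a,b]} \abs{\partial_i u}.
\]
If \(u > 0\) on \([a,b]\), then \(A\) and \(B\) divide the segment into two
disjoint relatively open sets. One of them is empty, so \(v = u\) or \(v = 0\)
on the whole segment and the claim holds. Otherwise \(u(c) = 0\) for some
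\(c \in [a,b]\), and the claim follows from
\[
\abs{v(b) - v(a)} \le u(a) + u(b) = \abs{u(a) - u(c)} + \abs{u(b) - u(c)}.
\]
Hence \(v\) is locally absolutely continuous on almost every such line, with
\(\abs{\partial_i v} \le \abs{\partial_i u}\). Thus \(v \in W^{1,2}(\Omega)\),
and \(0 \le v \le u\) gives \(v \in W_0^{1,2}(\Omega)\). The gradients of two
Sobolev functions agree almost everywhere on the set where the functions
agree, so \(\nabla v = \chi_A \nabla u\).

\emph{The function \(v\) satisfies \(-\Delta v \le 1\).} Given a nonnegative
\(\varphi \in C_c^\infty(\Omega)\), apply \eqref{eqWeak} to \(u\) with
\(\psi = \varphi \min\{kv, 1\}\). Since \(\nabla u \cdot \nabla v \ge 0\), we
get
\[
\int_\Omega \min\{kv, 1\} \, \nabla u \cdot \nabla \varphi
\le \int_\Omega \varphi.
\]
As \(k \to \infty\), we have \(\min\{kv, 1\} \to \chi_A\), and the left-hand
side tends to \(\int_\Omega \nabla v \cdot \nabla \varphi\).
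\end{proof}

We now obtain the components as the atoms of \(\cA\). This is a pointwise
analogue of the decomposition of a quadratic form into irreducible invariant
sets, which are only defined up to negligible sets; see e.g.~\cite{KS}.

\begin{proof}[Proof of Proposition~\ref{propositionComponents}]
Let \(A_n \in \cA\) decrease to a set \(A\). By Lemma~\ref{lemmaCut} and
Proposition~\ref{propositionLimit}, the function
\(u\chi_A = \lim_n u\chi_{A_n}\) belongs to \(\cK\). Hence
\(A = \{u\chi_A > 0\}\) is Sobolev-open, and so is \(U \setminus A\) by (O2).
Therefore \(\cA\) is a \(\sigma\)-algebra.

Given \(x \in U\), the intersection of a minimizing sequence yields a set
\(D_x\) of least Lebesgue measure among the elements of \(\cA\) that contain
\(x\). If \(x \in A \in \cA\), then \(\abs{D_x \cap A} = \abs{D_x}\), so the
Sobolev-open set \(D_x \setminus A\) is empty by (O1). Thus,
\begin{equation}\label{eqSmallest}
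x \in A \in \cA \quad \text{implies} \quad D_x \subset A.
\end{equation}
If \(y \in D_x\), then \(x \in D_y\), for otherwise \eqref{eqSmallest} would
give \(y \in D_x \subset U \setminus D_y\). Two more applications of
\eqref{eqSmallest} show that \(D_x = D_y\). The distinct sets \(D_x\)
therefore partition \(U\). They have positive measure by (O1), so there are at
most countably many.

To see that \(D_x\) is Sobolev-connected, suppose that \(D_x \subset A \cup B\)
with \(A, B\) disjoint and Sobolev-open, and say \(x \in A\). By (O2), the set
\(D_x \cap A\) and its complement \((U \setminus D_x) \cup (D_x \cap B)\) in
\(U\) are Sobolev-open. Hence \(D_x \subset A\) by \eqref{eqSmallest}.

Finally, let \(D\) be a member of any partition as in the statement, and let
\(x \in D\). By (O2) we have \(D \in \cA\), so \(D_x \subset D\). As \(D\) is
Sobolev-connected and is covered by \(D_x\) and \(U \setminus D_x\), we also
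have \(D \subset D_x\). This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremMain}]
By Proposition~\ref{propositionZeros}, \(\Omega \setminus Z = \{u > 0\}\) for
some \(u \in \cK\). This set is thus Sobolev-open, and
Proposition~\ref{propositionComponents} gives the existence and uniqueness of
\((D_j)_{j \in J}\). For \(w \in \cS\), the sets \(\{w > 0\}\) and
\(\{w = 0\} \setminus Z\) are disjoint and cover \(D_j\). Both are
Sobolev-open, the second by Proposition~\ref{propositionZeros}. Hence one of
them contains \(D_j\).
\end{proof}

Up to this point we have only used that \(\Omega\) is open and bounded.

\section{Truncation of the potential}
\label{sectionTruncation}

We turn to measure data. For \(k \ge 0\), let \(V_k = \min\{V, k\}\).
We need the following classical facts about bounded potentials in smooth
domains; see \cite{Stampacchia}, \cite[Appendix~4.B]{BMP} and \cite{Ponce}.
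For every \(\mu \in \cM(\Omega)\), the equation \(-\Delta s + V_k s = \mu\) has
a unique solution \(s = R_k\mu\) in \(W_0^{1,1}(\Omega)\). It is nonnegative if
\(\mu\) is, and for \(1 \le q < \frac{N}{N-1}\) it satisfies
\begin{equation}\label{eqEstimates}
\norm{V_k R_k \mu}_{L^1} \le \abs{\mu}(\Omega)
\quad \text{and} \quad
\norm{R_k\mu}_{W_0^{1,q}} \le C(q, \Omega) \, \abs{\mu}(\Omega).
\end{equation}
For \(f \in L^\infty(\Omega)\), identified with \(f \dif x\), one has
\(R_k f \in C^1(\overline\Omega)\) and
\(\int_\Omega f R_k\mu = \int_\Omega R_k f \dif\mu\). We write
\(\theta = R_0 1\), so that \(-\Delta\theta = 1\).

If \(\mu \ge 0\), then
\(R_k\mu - R_{k+1}\mu = R_k\bigl((V_{k+1} - V_k) R_{k+1}\mu\bigr) \ge 0\).
By linearity, the limit
\[
R\mu = \lim_{k \to \infty} R_k \mu
\]
thus exists in \(L^1(\Omega)\) for every \(\mu \in \cM(\Omega)\). For
\(0 \le f \le 1\), the functions \(R_k f\) belong to \(\cK\) and are at most
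\(\theta\). By Proposition~\ref{propositionLimit} and linearity, for every
\(f \in L^\infty(\Omega)\) the pointwise limit \(Rf\) is a precise function in
\(W_0^{1,2}(\Omega) \cap L^\infty(\Omega)\). By dominated convergence,
\begin{equation}\label{eqDuality}
\int_\Omega f \, R\mu = \int_\Omega Rf \dif\mu.
\end{equation}

Identity \eqref{eqDuality} is the duality formulation of \cite{MO}. The next
facts appear in \cite[Sections~2--4]{OP}, and we prove them by the same
truncation.

\begin{proposition}\label{propositionTruncation}
Let \(\mu \in \cM(\Omega)\).
\begin{enumerate}[\upshape(a)]
\item If \(s\) is a distributional solution with datum \(\mu\), then
\(s = R\mu\).
\item If \(\mu \ge 0\), then \(R\mu\) is a distributional solution with datum
\(\mu - \lambda_\mu\), for some nonnegative \(\lambda_\mu \in \cM(\Omega)\).
\item If \(\mu\) is good and \(0 \le \nu \le \mu\), then \(\nu\) is good.
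\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have \(s = R_k\mu - R_k\bigl((V - V_k)s\bigr)\). Since
\((V - V_k)s \to 0\) in \(L^1(\Omega)\), the last term tends to zero by
\eqref{eqEstimates}.

(b) Let \(s_k = R_k\mu\) and \(s = R\mu\). By \eqref{eqEstimates} with
\(q > 1\), we have \(s \in W_0^{1,1}(\Omega)\). Moreover,
\(\int_\Omega V_k s \le \int_\Omega V_k s_k \le \mu(\Omega)\), so
\(Vs \in L^1(\Omega)\) by monotone convergence. The distribution
\(\lambda_\mu = \mu + \Delta s - Vs\) is then the limit of the functions
\(\mu + \Delta s_k - V_k s = V_k(s_k - s)\). These are nonnegative with
integral at most \(\mu(\Omega)\), so \(\lambda_\mu\) is a nonnegative finite
measure.

(c) By (a), \(\lambda_\mu = 0\). By linearity,
\(\lambda_\mu = \lambda_\nu + \lambda_{\mu - \nu}\), and both terms are
nonnegative. Hence \(\lambda_\nu = 0\).
\end{proof}

\section{Orthogonality with measures carried by $Z$}
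\label{sectionOrthogonality}

The following statement takes the place of both the orthogonality and the
comparison principles of \cite[Sections~6 and~7]{OP}.

\begin{proposition}\label{propositionOrthogonality}
Let \(s\) be a distributional solution with nonnegative datum, and let
\(\nu \in \cM(\Omega)\) be nonnegative with \(\nu(\Omega \setminus Z) = 0\).
Then \(s \, R\nu = 0\) almost everywhere in \(\Omega\).
\end{proposition}

Since \(\min\{a,b\} = a - (a-b)^+\), Kato's inequality \eqref{eqKato} has the
following consequence. If \(a\), \(b\), \(\Delta a\) and \(h\) belong to
\(L^1(\Omega)\) and \(\Delta b \le h\), then
\begin{equation}\label{eqKatoMin}
\Delta \min\{a, b\} \le \chi_{\{a \le b\}} \Delta a + \chi_{\{a > b\}} h.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{propositionOrthogonality}]
By Proposition~\ref{propositionTruncation}(a), \(s \ge 0\). Fix \(n \in \N\),
and let
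\[
m = \min\{\theta, ns\}
\quad \text{and} \quad
f = \chi_{\{\theta \le ns\}}.
\]
Then \(m \in W_0^{1,1}(\Omega)\) and \(Vm \in L^1(\Omega)\). As
\(\Delta(ns) \le nVs\), inequality \eqref{eqKatoMin} gives
\(\Delta m \le -f + Vm\). Thus \(\sigma = -\Delta m + Vm\) is a locally finite
measure with \(\sigma \ge f \dif x\).

We check that \(\sigma\) is finite. Take
\(\eta_\epsilon \in C_c^\infty(\Omega)\) with \(0 \le \eta_\epsilon \le 1\) and
\(\abs{\Delta\eta_\epsilon} \le C/\epsilon^2\), equal to \(1\) outside the
strip \(\{d(x, \partial\Omega) < \epsilon\}\). This strip has measure at most
\(C\epsilon\), and on it \(0 \le m \le \theta \le C\epsilon\). Hence
\[
\int_\Omega \eta_\epsilon \dif\sigma
= \int_\Omega (-m \Delta\eta_\epsilon + Vm \, \eta_\epsilon)
\le C^3 + \norm{Vm}_{L^1},
\]
and we let \(\epsilon \to 0\).

So \(\sigma\) is good, and then so is \(f \dif x\) by
Proposition~\ref{propositionTruncation}(c). It follows that \(Rf \in \cS\), and
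therefore \(Rf = 0\) on \(Z\). By \eqref{eqDuality},
\[
\int_{\{\theta \le ns\}} R\nu = \int_\Omega Rf \dif\nu = 0.
\]
Since \(R\nu \ge 0\) and the sets \(\{\theta \le ns\}\) cover \(\{s > 0\}\) as
\(n\) varies, the proof is complete.
\end{proof}

\section{Proofs of Theorems~\ref{theoremGreen} and~\ref{theoremMeasures}}
\label{sectionProofs}

\begin{proof}[Proof of Theorem~\ref{theoremMeasures}, necessity]
Let \(\mu \ge 0\) be good, and let \(\nu\) be its restriction to \(Z\). By
Proposition~\ref{propositionTruncation}, \(s = R\nu\) is a distributional
solution with datum \(\nu\). Proposition~\ref{propositionOrthogonality} gives
\(s^2 = 0\) almost everywhere. Hence \(\nu = -\Delta s + Vs = 0\).
\end{proof}

For the converse we take minima with large multiples of a fixed bounded
solution, a device borrowed from \cite[Lemma~5.3]{OP}.

\begin{proof}[Proof of Theorem~\ref{theoremMeasures}, sufficiency]
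Let \(\mu \ge 0\) with \(\mu(Z) = 0\). Set \(s_k = R_k\mu\) and \(s = R\mu\),
and let \(u\) and \(g\) be as in Proposition~\ref{propositionZeros}. By
Proposition~\ref{propositionTruncation}(b), it suffices to show that
\(\lambda_\mu\) vanishes on \(\Omega \setminus Z\) and on \(Z\).

By Proposition~\ref{propositionTruncation}(a), we have
\(s = R(\mu - \lambda_\mu)\), that is, \(R\lambda_\mu = 0\). We also have
\(u = Rg\), and this holds everywhere because both functions are precise.
By \eqref{eqDuality},
\[
\int_\Omega u \dif\lambda_\mu = \int_\Omega g \, R\lambda_\mu = 0.
\]
Hence \(\lambda_\mu(\Omega \setminus Z) = 0\).

Next, apply Proposition~\ref{propositionOrthogonality} to the solution \(u\)
and the measure \(\chi_Z \dif x\). The precise function
\(\min\{u, R\chi_Z\}\) vanishes almost everywhere, hence everywhere. Thus
\(R\chi_Z = 0\) at each point of \(\Omega \setminus Z\) and, by
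\eqref{eqDuality},
\[
\int_Z s = \int_\Omega R\chi_Z \dif\mu = 0.
\]
So \(s = 0\) almost everywhere in \(\{u = 0\}\), which means that
\(\min\{nu, s\}\) increases to \(s\) almost everywhere as \(n \to \infty\).
Since \(\Delta u = Vu - g \in L^1(\Omega)\) and \(\Delta s_k \le V_k s_k\),
inequality \eqref{eqKatoMin} yields
\[
\Delta \min\{nu, s_k\} \le V \min\{nu, s_k\}.
\]
We let \(k \to \infty\), with the right-hand side dominated by \(nVu\), and
then \(n \to \infty\), with the right-hand side dominated by \(Vs\). We get
\(\Delta s \le Vs\), that is, \(\lambda_\mu \le \mu\). Therefore
\(\lambda_\mu(Z) \le \mu(Z) = 0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremGreen}]
The first assertion is Theorem~\ref{theoremMeasures} with \(\mu = \delta_x\).
Let \(x \notin Z\), and let \(w\) be a bounded solution with datum \(f\). By
Proposition~\ref{propositionTruncation}(a), \(G_x = R\delta_x\) and \(w = Rf\)
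almost everywhere. Since \(Rf\) is precise, \eqref{eqDuality} gives
\[
\widehat w(x) = Rf(x) = \int_\Omega G_x f. \qedhere
\]
\end{proof}

\end{document}
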